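# Spin characters of the generalized symmetric groups $G(m,1,n)$ and $G(m,1,\infty)$: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of spin characters of $G(m,1,\infty)$, in the full form stated by Hirai and Hora. Each spin type has a basic character which vanishes only where every central function of that type must vanish. Multiplying and then dividing by it reduces all spin types to the non-spin one. No irreducible spin character of a finite group has to be computed, and the theorems of Thoma and Nazarov come out as special cases. The same basic representations also yield the spin irreducible representations of $G(m,1,n)$.

**Table of Contents**

Part I. Spin irreducible representations of $G(m,1,n)$, $4\le n<\infty$

1. Representation groups and spin types
2. Basic spin characters and supports
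3. Spin irreducible representations

Part II. Spin characters of $G(m,1,\infty)$

4. Criterion for extremality and limits of characters
5. Non-spin characters
6. Spin characters of all spin types
7. Summary and preceding works

**Introduction.** The main result of Hirai and Hora [4], summarized in their Table 22.2, describes all characters of the representation group of $G(m,1,\infty)$. There are two spin types if $m$ is odd and eight if $m$ is even. For each type the result gives the character formula, the exact parameter space and the supports, and decides when characters are factorisable. It also shows that the characters are exactly the limits of normalized irreducible characters of the finite groups. The proof in [4] constructs irreducible representations (= IRs) type by type, computes characters and passes to the limit. It rests on the memoirs [3] and on the results of Thoma, Vershik–Kerov and Nazarov.

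We prove this result, Theorem 6.1 below, by one argument for all types. The main points are as follows.

(1) Each spin type $\chi$ has a basic character $\psi_\chi$, a product of at most three explicit traces. It is non-zero wherever a central function of type $\chi$ can be non-zero (§2). So we may divide by it.

(2) One variance estimate shows that extremality, multiplicativity and being a limit of irreducible characters are equivalent (§4).

(3) For half of the types, a character $f$ gives an ordinary character $\psi_\chi f$. Its support forces a symmetry of its parameter, and this symmetry means that $\psi_\chi f=\psi_\chi^2f_A$ for an ordinary character $f_A$. Hence $f=\psi_\chi f_A$. The other types follow by the Krein–Milman theorem (§6).

For $m=1$, point (3) runs as follows. The function $\psi_\chi f$ vanishes on cycles of even length, so its Thoma parameters satisfy $\alpha=\beta$. For odd $k>1$, its value $2\sum\alpha_i^k$ on a $k$-cycle is divided by $\psi_\chi=(-2)^{-(k-1)/2}$. This gives $f=(-2)^{-(k-1)/2}\sum(2\alpha_i)^k$, which is Nazarov's formula.

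Beyond elementary character theory, the proof uses two facts on finite groups: the little group method (§3.1) and the eigenvalues of the Jucys–Murphy elements (§5.2). The classification of spin IRs in §§3.2–3.3 is included for completeness and is not used in Part II. Earlier work and borrowed ideas are discussed in §7.

# Part I. Spin irreducible representations of $G(m,1,n)$, $4\le n<\infty$

## 1. Representation groups and spin types

**1.1. The groups.** Let $T=\langle y\rangle$ be cyclic of order $m$. Put $G_n=G(m,1,n)=T^n\rtimes\mathfrak S_n$ and $G=\bigcup_nG_n$. For $m$ even, the representation group $G'_n$ is generated by central involutions $z_1,z_2,z_3$ and elements $r_i$ $(1\le i<n)$, $\eta_j$ $(1\le j\le n)$, with relations

$$
\begin{gathered}
r_i^2=(r_ir_{i+1})^3=\eta_j^m=1,\qquad r_ir_j=z_1r_jr_i\quad(|i-j|\ge2),\\
\eta_j\eta_k=z_2\eta_k\eta_j\quad(j\ne k),\qquad r_i\eta_jr_i^{-1}=z_3\eta_{s_i(j)},
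\end{gathered}\tag{1.1}
$$

where $s_i=(i\ \,i{+}1)$. Our $\eta_j$ is the $\widehat\eta_j$ of [4]. For $m$ odd we put $z_2=z_3=1$. Let $G'=\bigcup_nG'_n$ and $Z=\langle z_1,z_2,z_3\rangle$, so that $G'/Z=G$. Functions on $G$ are regarded as functions on $G'$.

The *support* of $(d,\sigma)\in G$ is the set of $j$ with $d_j\neq1$ or $\sigma(j)\ne j$. Elements are *disjoint* if their supports are. A *cycle of length $k$* is an element supported in a $k$-set which $\sigma$ permutes cyclically; $k=1$ is allowed. Its *colour* is $\prod_jd_j$. Every element is a product of disjoint cycles, whose lengths and colours determine its conjugacy class in $G_n$. We apply these terms to elements of $G'$ through their images in $G$. Modulo $Z$, every cycle is conjugate to a *standard* one, $\eta_1^ar_1\cdots r_{k-1}$.

**1.2. Linear characters.** Let $\widehat T=\{\zeta^{(a)}:0\le a<m\}$, where $\zeta^{(a)}(y)=e^{2\pi ia/m}$. We extend $\zeta\in\widehat T$ to $G$ by $\zeta(d,\sigma)=\zeta(\prod d_j)$, and put $\tau(d,\sigma)=\operatorname{sgn}\sigma$. The linear characters of $G$ form the group $\Omega=\widehat T\times\langle\tau\rangle$.

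For $m$ even, put
$$\kappa=\zeta^{(m/2)},\qquad H=\langle\tau,\kappa\rangle,\qquad \widehat T^0=\{\zeta^{(a)}:0\le a<m/2\}.$$
For $m$ odd, put $\kappa=1$. Define $\deg g=(L(g),o(g))\in\mathbf F_2^2$ by $\tau=(-1)^L$ and $\kappa=(-1)^o$. For $m$ even, the standard cycle above has degree $(k-1,a)$.

**1.3. Spin types and characters.** A function has *type* $\chi\in\widehat Z$ if $f(zg)=\chi(z)f(g)$ for all $z\in Z$. We write
$$
(\chi(z_1),\chi(z_2),\chi(z_3))=(-1,1,1)^{e_1}(-1,-1,-1)^{e_2}(1,1,-1)^{e_3},\qquad e_i\in\{0,1\}.
$$
For $m$ odd, $e_2=e_3=0$. The names I, …, VIII of the types are recalled in Table 7.1.

Let $K(\chi)$ be the set of central positive-definite functions of type $\chi$ on $G'$ with $f(1)=1$. It is convex and compact for pointwise convergence, and $K(\chi)K(\chi')\subset K(\chi\chi')$. Let $E(\chi)$ be its set of extreme points. By Fourier expansion over $Z$, the *characters* of $G'$ are the elements of $\bigsqcup_\chi E(\chi)$. We call $f$ *factorisable* if $f(gh)=f(g)f(h)$ for all disjoint $g,h$.

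## 2. Basic spin characters and supports

**2.1. Supports.** Define three conjugation-invariant subsets of $G'$:
$$
\mathcal O_1=\{L=0\text{ on every cycle}\},\qquad
\mathcal O_2=\{L=o\text{ on every cycle}\},\qquad
\mathcal O_3=\{\deg g=0\}.
$$
Put $\mathcal O(\chi)=\bigcap_{i:\,e_i=1}\mathcal O_i$, which is $G'$ for trivial $\chi$.

**Lemma 2.1.** *Let $f$ be a central function of type $\chi$ on $G'_n$. If $f(g)\ne0$ and $|\operatorname{supp}g|\le n-2$, then $g\in\mathcal O(\chi)$.*

*Proof.* Any two disjoint elements can be conjugated simultaneously into two adjacent intervals. So (1.1) gives, for disjoint $x,x'$ of degrees $v=(L,o)$ and $v'=(L',o')$,
$$
[x,x']=z_1^{LL'}z_2^{oo'}z_3^{Lo'+oL'}.\tag{2.1}
$$
Thus $\chi([x,x'])=(-1)^{\langle v,v'\rangle}$, where
$$
\langle v,v'\rangle=e_1LL'+e_2(L+o)(L'+o')+e_3(Lo'+oL').
$$

Since $f(g)\neq0$, we have $\chi([x,g])=1$ whenever $[x,g]\in Z$. We make three choices of $x$. Let $c$ be a cycle of $g$, of degree $v=(L,o)$. After a conjugation we may assume $c=\eta_1^ar_1\cdots r_{k-1}$.

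(a) Let $x$ be supported on two points outside $\operatorname{supp}g$. All degrees occur, so $\langle\deg g,\cdot\,\rangle=0$.

(b) Let $x=c$. By (a), $0=\langle v,\deg g-v\rangle=\langle v,v\rangle=e_1L+e_2(L+o)$.

(c) For $m$ even, let $x=\eta_1\cdots\eta_k$. Then $[r_i,x]=z_2z_3^k$ for $i<k$, and $[\eta_1,x]=z_2^{k-1}$. Hence $[c,x]=z_2^{L(o+1)}$. By (a), the other cycles of $g$ contribute the exponent $\langle(0,L+1),v\rangle=e_2(L+1)o$. Adding the two exponents gives $e_2(L+o)=0$.

By (b) and (c), $e_1L=e_2(L+o)=0$ for every cycle of $g$. Then (a) reduces to $e_3\deg g=0$. ∎

**2.2. Three basic representations.** Consider the Clifford algebra with self-adjoint generators $Y_j$ satisfying $Y_j^2=1$ and $Y_jY_k=-Y_kY_j$ $(j\ne k)$. Its normalized trace $\operatorname{tr}$ vanishes on every monomial $Y_{j_1}\cdots Y_{j_s}$ with $j_1<\dots<j_s$, $s\ge1$. The elements $u_i=(Y_i-Y_{i+1})/\sqrt2$ satisfy
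$$
u_i^2=(u_iu_{i+1})^3=1,\qquad u_iu_j=-u_ju_i\ \ (|i-j|\ge2),\qquad u_iY_ju_i^{-1}=-Y_{s_i(j)}.
$$
So we have three unitary representations of $G'$, the last two for $m$ even:
$$
\pi_1:\ r_i\mapsto u_i,\ \eta_j\mapsto1;\qquad
\pi_2:\ r_i\mapsto u_i,\ \eta_j\mapsto Y_j;\qquad
\pi_3:\ r_i\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\ \eta_j\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Let $\psi_i$ be the normalized trace of $\pi_i$. It is real-valued. Put
$$\psi_\chi=\psi_1^{e_1}\psi_2^{e_2}\psi_3^{e_3}\in K(\chi).$$

**Lemma 2.2.** (i) *The functions $\psi_1,\psi_2$ are factorisable. For $i=1,2$ and a cycle $c$ of length $k$, the value $\psi_i(c)^2$ is $2^{1-k}$ if $c\in\mathcal O_i$, and is $0$ otherwise.*

(ii) *The function $\psi_3^2$ is the indicator function of $\mathcal O_3$, and $\psi_3(gh)=\psi_3(g)\psi_3(h)$ whenever $h\in\mathcal O_3$.*

(iii) *We have $\psi_\chi(g)\ne0$ if and only if $g\in\mathcal O(\chi)$. Moreover $\psi_\chi(gh)=\psi_\chi(g)\psi_\chi(h)$ for disjoint $g\in G'$ and $h\in\mathcal O(\chi)$.*

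*Proof.* (i) Under $\pi_1$ and $\pi_2$, an element with support $I$ goes into the algebra generated by the $Y_j$, $j\in I$. This is clear for an interval, and conjugation permutes the $Y_j$ up to sign. The trace is multiplicative on such algebras with disjoint index sets, which proves factorisability.

Let $v_1,\dots,v_s$ be linear combinations of the $Y_j$. If $s$ is odd, their product has trace $0$. If $s$ is even and $v_1$ anticommutes with $v_3,\dots,v_s$, cyclicity of the trace gives
$$\operatorname{tr}(v_1\cdots v_s)=\tfrac12(v_1v_2+v_2v_1)\operatorname{tr}(v_3\cdots v_s).$$
Therefore
$$
\operatorname{tr}(u_1\cdots u_{k-1})=(-\tfrac12)^{(k-1)/2}\ \ (k\text{ odd}),\qquad
\operatorname{tr}(Y_1u_1\cdots u_{k-1})=2^{-1/2}(-\tfrac12)^{(k-2)/2}\ \ (k\text{ even}).
$$
These are the non-zero values on standard cycles.

(ii) The matrix $\pi_3(g)$ is $\pm1$ if $\deg g=0$, and is traceless otherwise.

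(iii) This follows from (i) and (ii). ∎

## 3. Spin irreducible representations

**3.1. The little group method.** Let $\nu=(n_\zeta)_{\zeta\in\widehat T}$ with $\sum n_\zeta=n$. Let $\gamma$ be the character of $T^n$ whose components are $\zeta^{(0)},\zeta^{(1)},\dots$ in this order, with multiplicities $n_\zeta$. Let $\widetilde{\mathfrak S}_\nu$ be its stabilizer in $\widetilde{\mathfrak S}_n=\langle z_1,r_i\rangle$. For an IR $\rho$ of $\widetilde{\mathfrak S}_\nu$, put
$$
\Pi_\rho=\operatorname{Ind}_{T^n\rtimes\widetilde{\mathfrak S}_\nu}^{T^n\rtimes\widetilde{\mathfrak S}_n}(\gamma\otimes\rho).
$$
By the little group theorem [12, §8.2], the $\Pi_\rho$ give each IR of $G'_n$ with $z_2,z_3\mapsto1$ exactly once. If $\rho(z_1)=1$, then $\rho=\boxtimes_\zeta\pi_{\lambda^\zeta}$ for a tuple $\Lambda=(\lambda^\zeta)$ of partitions with $|\lambda^\zeta|=n_\zeta$. Twisting by $\tau$ transposes every $\lambda^\zeta$.

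**3.2. Classification for all types.** For $\rho(z_1)=-1$ we quote Schur's theory for Young subgroups [11], [13], [5].

- These $\rho$ are labelled by tuples $\Lambda=(\lambda^\zeta)$ of strict partitions. Let $l(\Lambda)$ be the total number of parts.
- If $n-l(\Lambda)$ is odd, then $\Lambda$ labels two IRs, exchanged by $\tau$.
- If $n-l(\Lambda)$ is even, then $\Lambda$ labels one IR $\rho$, and $J\rho J^{-1}=\tau\rho$ for some $J$. Moreover $\operatorname{Tr}(J\rho(s))\ne0$ when $s$ has cycle type $\lambda^\zeta$ on the $\zeta$-th block for every $\zeta$.

Let $m$ be even. Let $P$ run over the simple modules of the Clifford algebra on $Y_1,\dots,Y_n$, regarded as IRs of $G'_n$ through $\pi_2$. There is one $P$ if $n$ is even. There are two if $n$ is odd, and they are exchanged by $\tau\kappa$, which acts by $Y_j\mapsto-Y_j$.

The group $H$ acts on IRs by twisting. We have $\tau\Pi_\rho=\Pi_{\tau\rho}$, and $\kappa$ moves $\lambda^\zeta$ to the place $\kappa\zeta$. Also
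$$
\tau(P\otimes\Pi_\rho)=P\otimes\tau\Pi_\rho,\qquad \tau\kappa(P\otimes\Pi_\rho)=(\tau\kappa P)\otimes\Pi_\rho.\tag{3.1}
$$
So the $H$-orbits in the next theorem can be read off from the labels.

**Theorem 3.1.** *The following lists contain each IR of $G'_n$ exactly once.*

(i) *For $e_2=e_3=0$: the $\Pi_\rho$ with $\rho(z_1)=(-1)^{e_1}$.*

(ii) *For $e_2=1$, $e_3=0$: the $P\otimes\Pi_\rho$ with $\rho(z_1)=(-1)^{e_1}$ and $n_\zeta=0$ for $\zeta\notin\widehat T^0$.*

(iii) *For $e_3=1$: the distinct constituents of $\pi_3\otimes\Pi$, where $\Pi$ runs over representatives of the $H$-orbits in* (i) *or* (ii)*, with the same $e_1,e_2$. An orbit of size $4$ gives one IR, and an orbit of size $2$ gives two. A fixed $\Pi$ gives four IRs if it is of the form* (i) *and either $e_1=0$ and $n/2$ is odd, or $e_1=1$ and $l(\Lambda)/2$ is odd. Every other fixed $\Pi$ gives one IR, with multiplicity two.*

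**3.3. Proof of Theorem 3.1.** Part (i) is §3.1.

*Step 1: the Clifford factor.* Take a representation with $z_2,z_3\mapsto-1$, and denote operators by the group elements. The $\eta_j^2$ commute with all $\eta_k$ and are permuted by the $r_i$. Let $x_j$ be the square root of $\eta_j^2$ with eigenvalues in $\{\zeta(y):\zeta\in\widehat T^0\}$. It is a polynomial in $\eta_j^2$.

Then $Y_j:=\eta_jx_j^{-1}$ are Clifford generators, and $r_iY_jr_i^{-1}=-Y_{s_i(j)}$. Hence $\tilde r_i:=u_ir_i$ and $x_j$ commute with all $Y_k$. They satisfy (1.1) with $z_2,z_3\mapsto1$ and the opposite sign of $z_1$. Since $r_i=u_i\tilde r_i$ and $\eta_j=Y_jx_j$, the construction is reversible. Simple modules of a tensor product of algebras are tensor products of simple modules, so (ii) follows.

*Step 2: tensoring with $\pi_3$.* The representation $\pi_3$ is self-dual, and $\pi_3\otimes\pi_3\cong\bigoplus_{\xi\in H}\xi$ by Lemma 2.2. So every IR with $e_3=1$ occurs in some $\pi_3\otimes\Pi$, and
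$$\operatorname{Hom}(\pi_3\otimes\Pi,\pi_3\otimes\Pi')\cong\bigoplus_{\xi\in H}\operatorname{Hom}(\xi\Pi,\Pi').$$
Since $\xi\pi_3\cong\pi_3$, the constituents depend only on the orbit of $\Pi$. Different orbits share none.

The commutant of $\pi_3\otimes\Pi$ has the basis $Q_\xi\otimes J_\xi$, with $\xi$ in the stabilizer of $\Pi$. Here $Q_\xi$ and $J_\xi$ conjugate $\pi_3$ and $\Pi$ into their $\xi$-twists. This settles orbits of size $4$ and $2$.

For fixed $\Pi$, write $J_\tau J_\kappa=\varepsilon J_\kappa J_\tau$ with $\varepsilon=\pm1$. As $Q_\tau,Q_\kappa$ anticommute, the commutant is $M_2(\mathbf C)$ if $\varepsilon=1$ and $\mathbf C^4$ if $\varepsilon=-1$.

*Step 3: the sign.* In case (ii), (3.1) shows that $J_\tau$ and $J_{\tau\kappa}$ act on different tensor factors. So $\varepsilon=1$.

In case (i), $\lambda^{\kappa\zeta}=\lambda^\zeta$ and $n=2n'$. Let $w\in\widetilde{\mathfrak S}_n$ lift $\prod_{j\le n'}(j\ \,j{+}n')$. Both $J_\tau$ and $R=\Pi(w)^{-1}J_\kappa$ preserve the $\gamma$-weight space, which carries $\rho$. On that space,
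$$R\rho(s)R^{-1}=\rho(w^{-1}sw),\qquad J_\tau R=\varepsilon(-1)^{n'}RJ_\tau.$$
So $d(s)=\operatorname{Tr}(J_\tau\rho(s))$ satisfies $d(w^{-1}sw)=\varepsilon(-1)^{n'}d(s)$.

Choose $s=s'\cdot w^{-1}s'w$ with $s'$ supported in $\{1,\dots,n'\}$ and $d(s)\neq0$. If $e_1=0$, this is possible because $\rho$ is the outer product of two equal halves. If $e_1=1$, take $s'$ of cycle type $(\lambda^\zeta)_{\zeta\in\widehat T^0}$; then $L(s')\equiv n'-l(\Lambda)/2$. Since $w^2$ is central, (2.1) gives $w^{-1}sw=z_1^{L(s')}s$. Thus $\varepsilon=(-1)^{n'+e_1L(s')}$, as required. ∎

The characters follow from the construction. In (i) they are induced characters, and in (ii) they are products. In (iii) they are the traces of $\pi_3\otimes\Pi$ against minimal projections in the span of the $Q_\xi\otimes J_\xi$.

# Part II. Spin characters of $G(m,1,\infty)$

## 4. Criterion for extremality and limits of characters

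**Lemma 4.1.** *Let $g,h\in G'_n$ with $h\in\mathcal O(\chi)$ and $n\ge|\operatorname{supp}g|+|\operatorname{supp}h|+2$. Let $f$ be central of type $\chi$ on $G'_n$. Then $f(gh')$ has the same value, written $f(g*h)$, for all conjugates $h'$ of $h$ disjoint from $g$. If $\varphi$ is a normalized irreducible character of $G'_n$ of type $\chi$, then*
$$
|\varphi(g*h)-\varphi(g)\varphi(h)|\le 2\,|\operatorname{supp}g|\,|\operatorname{supp}h|/n.\tag{4.1}
$$

*Proof.* For two such conjugates $h',h''$, the element $gh'$ is conjugate in $G'_n$ to $zgh''$ for some $z\in Z$. Applying $\psi_\chi$ gives
$$\psi_\chi(g)\psi_\chi(h)=\chi(z)\psi_\chi(g)\psi_\chi(h).$$
If $\psi_\chi(g)\ne0$, then $\chi(z)=1$, and so $f(gh')=f(gh'')$. Otherwise $gh',gh''\notin\mathcal O(\chi)$ by Lemma 2.2, and $f$ vanishes at both by Lemma 2.1.

By Schur's lemma, $\varphi(g)\varphi(h)$ is the mean of $\varphi(gxhx^{-1})$ over $x\in G'_n$. The proportion of $x$ for which $xhx^{-1}$ is not disjoint from $g$ is at most $|\operatorname{supp}g|\,|\operatorname{supp}h|/n$. This gives (4.1). ∎

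**Theorem 4.2.** *For $f\in K(\chi)$, the following are equivalent.*

(a) *$f\in E(\chi)$.*

(b) *$f(gh)=f(g)f(h)$ for all disjoint $g\in G'$ and $h\in\mathcal O(\chi)$.*

(c) *$f$ is a pointwise limit of normalized irreducible characters $\varphi_n$ of $G'_n$.*

*Proof.* (c)⇒(b). This follows from (4.1). It is enough here that the limit be taken along a subsequence of $n$.

(a)⇒(b). Fix $h\in\mathcal O(\chi)$. For $|\theta|=1$, put
$$F_\theta(g)=2f(g)+\theta f(g*h)+\bar\theta f(g*h^{-1}).$$
By Lemma 4.1 this function is central of type $\chi$. For $g\in G'_n$ it equals $f(u^*gu)$, where $u=1+\theta h'$ in the group algebra and $h'$ is a conjugate of $h$ supported beyond $n$. So $F_\theta$ is positive definite.

As $F_\theta+F_{-\theta}=4f$ and $f$ is extreme, $F_\theta$ is a multiple of $f$. Taking $\theta=1,i$ shows that $g\mapsto f(g*h)$ is a multiple of $f$. At $g=1$ we find that the factor is $f(h)$.

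(b)⇒(a), (c). Write $f|_{G'_n}=\sum_\varphi M_n(\varphi)\varphi$, where $M_n$ is a probability measure on the normalized irreducible characters of type $\chi$. For $h\in\mathcal O(\chi)$, (4.1) gives
$$
\sum_\varphi M_n(\varphi)\,|\varphi(h)-f(h)|^2=f(h*h^{-1})-|f(h)|^2+O(1/n).\tag{4.2}
$$
By (b), this tends to $0$. For $h\notin\mathcal O(\chi)$, the left side is $0$ for large $n$ by Lemma 2.1.

Suppose $f=\frac12(f'+f'')$ in $K(\chi)$. The measure $M'_n$ of $f'$ satisfies $M'_n\le2M_n$. Hence
$$
|f'(h)-f(h)|^2\le2\sum_\varphi M_n(\varphi)\,|\varphi(h)-f(h)|^2\longrightarrow0,\tag{4.3}
$$
which proves (a).

For (c), enumerate $G'=\{h_1,h_2,\dots\}$. The $M_n$-mean of $\sum_{h_i\in G'_n}2^{-i}|\varphi(h_i)-f(h_i)|^2$ tends to $0$ by dominated convergence. Take $\varphi_n$ minimizing this sum. ∎

Condition (b) is the criterion $(\mathrm{EF}^{\chi})$ of [4]. If $e_3=0$, it is equivalent to factorisability. Indeed, for disjoint $g,h$ with $h\notin\mathcal O(\chi)$ we then have $gh\notin\mathcal O(\chi)$, and both sides of (b) vanish.

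## 5. Non-spin characters

**5.1. Parameters.** Let $\mathcal A$ be the set of all $A=\big((\alpha_\omega)_{\omega\in\Omega},(\mu_\zeta)_{\zeta\in\widehat T}\big)$ with
$$\alpha_{\omega,1}\ge\alpha_{\omega,2}\ge\dots\ge0,\qquad \mu_\zeta\ge0,\qquad \sum_{\omega,i}\alpha_{\omega,i}+\sum_\zeta\mu_\zeta=1.$$
Our $\alpha_{\zeta\tau^\varepsilon}$ is the $\alpha_{\zeta,\varepsilon}$ of [4]. Let $f_A$ be the factorisable function on $G$ whose value on a cycle $c$ of length $k$ is
$$
f_A(c)=\sum_{\omega\in\Omega}\omega(c)\sum_i\alpha_{\omega,i}^k+\delta_{k,1}\sum_{\zeta\in\widehat T}\mu_\zeta\,\zeta(c).\tag{5.1}
$$
The group $\Omega$ acts on $\mathcal A$ by translating the indices, with $\tau$ acting trivially on $\mu$. Then $f_{\xi A}=\xi f_A$.

Put $B_\zeta=\mu_\zeta+\sum_i(\alpha_{\zeta,i}+\alpha_{\zeta\tau,i})$. In the coordinates $\alpha_{\omega,i},B_\zeta$, the space $\mathcal A$ is compact. The map $A\mapsto f_A(g)$ is continuous, because $\alpha_{\omega,i}\le1/i$.

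**Lemma 5.1.** *The functions $f_A$, $A\in\mathcal A$, are distinct and linearly independent.*

*Proof.* As a function of the colour, (5.1) has as its $\zeta$-th Fourier coefficient the $(k-1)$-th moment of the measure
$$\sum_i\alpha_{\zeta,i}\,\delta_{\alpha_{\zeta,i}}+\sum_i\alpha_{\zeta\tau,i}\,\delta_{-\alpha_{\zeta\tau,i}}+\mu_\zeta\delta_0$$
on $[-1,1]$. So $f_A$ determines $A$. The $f_A$ are multiplicative on the monoid of conjugacy classes of $G$ under disjoint union. Dedekind's lemma now gives independence. ∎

**5.2. Limits of irreducible characters.** Let $\varphi_\Lambda$ be the normalized character of the IR of $G_n$ labelled by $\Lambda$ in §3.1. For a partition $\lambda$, let $a_i(\lambda)$ and $b_i(\lambda)$ be the arm and leg of its $i$-th diagonal box, or $0$ if there is no such box. Define $A(\Lambda)\in\mathcal A$ by
$$\alpha_{\zeta,i}=a_i(\lambda^\zeta)/n,\qquad \alpha_{\zeta\tau,i}=b_i(\lambda^\zeta)/n,\qquad B_\zeta=n_\zeta/n.$$

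**Lemma 5.2.** *For a fixed cycle $c$, we have $\varphi_\Lambda(c)=f_{A(\Lambda)}(c)+O(1/n)$ uniformly in $\Lambda$.*

*Proof.* Let $c$ have length $k$. Write $(N)_k=N(N-1)\cdots(N-k+1)$, and let $\varphi_\lambda(k)$ be the normalized character of $\pi_\lambda$ on a $k$-cycle. The formula for an induced character gives
$$
\varphi_\Lambda(c)=\sum_\zeta\zeta(c)\,\frac{(n_\zeta)_k}{(n)_k}\,\varphi_{\lambda^\zeta}(k).
$$
This settles $k=1$.

Let $k\ge2$ and $|\lambda|=N$, and put $X_j=\sum_{i<j}(i\ j)$. By the theorem of Jucys and Murphy [7], [9], the element $\sum_{j\le N}X_j^{k-1}$ acts in $\pi_\lambda$ as the sum of the $(k-1)$-th powers of the contents of the boxes of $\lambda$.

Expand this element into products of transpositions. The products with distinct $i$'s are $k$-cycles, and there are $\sum_j(j-1)_{k-1}=(N)_k/k$ of them. There are $O(N^{k-1})$ other products. Summing the contents along the diagonal hooks, we obtain
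$$
(N)_k\,\varphi_\lambda(k)=\sum_i\big(a_i^k+(-1)^{k-1}b_i^k\big)+O(N^{k-1}).
$$
Substituting this above proves the lemma. ∎

**Theorem 5.3.** *The map $A\mapsto f_A$ is a bijection from $\mathcal A$ onto the set $E(1)$ of characters of $G$. A sequence $\varphi_{\Lambda_n}$ converges if and only if $A(\Lambda_n)$ converges to some $A$, and the limit is then $f_A$.*

*Proof.* Suppose $A(\Lambda_n)\to A$. Every subsequential limit of $\varphi_{\Lambda_n}$ is factorisable by Theorem 4.2, and agrees with $f_A$ on cycles by Lemma 5.2. Hence $\varphi_{\Lambda_n}\to f_A$, and $f_A\in E(1)$. Conversely, if $\varphi_{\Lambda_n}$ converges, then so does $A(\Lambda_n)$, by compactness and Lemma 5.1. By Theorem 4.2(c), every character is therefore some $f_A$.

It remains to see that every $A$ is a limit of points $A(\Lambda_n)$. If $\mu=0$ and only finitely many $\alpha_{\omega,i}$ are non-zero, take arms and legs of size $n\alpha_{\omega,i}+O(1)$. Such $A$ are dense in $\mathcal A$: move the tails of the $\alpha_\omega$ into $\mu$, then replace each $\mu_\zeta$ by many small equal entries of $\alpha_\zeta$. ∎

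## 6. Spin characters of all spin types

**6.1. The main theorem.** Put
$$\Omega_\chi=\{\zeta\tau^\varepsilon:\ \varepsilon=0\text{ if }e_1=1,\ \ \zeta\in\widehat T^0\text{ if }e_2=1\}.$$
Let $\mathcal A_\chi$ consist of those $A\in\mathcal A$ whose $\alpha_\omega$ and $\mu_\zeta$ vanish for all indices outside $\Omega_\chi$. Let $\Gamma_\chi$ be $\langle\tau\rangle$ for type II, $\langle\kappa\rangle$ for type III, $H$ for type VII, and trivial for all other types. The group $\Gamma_\chi$ preserves $\mathcal A_\chi$.

**Theorem 6.1.** *For every $m\ge1$ and every spin type $\chi$, the following hold.*

(i) *The map $A\mapsto\psi_\chi f_A$ induces a bijection $\mathcal A_\chi/\Gamma_\chi\to E(\chi)$.*

(ii) *All characters of type $\chi$ are supported in $\mathcal O(\chi)$. They are exactly the elements of $K(\chi)$ satisfying $(\mathrm{EF}^\chi)$, and exactly the pointwise limits of normalized irreducible characters of $G'_n$ of type $\chi$.*

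(iii) *For $A\in\mathcal A_\chi$, the character $\psi_\chi f_A$ is factorisable if and only if $\Gamma_\chi$ fixes $A$. When $e_3=1$, this is also equivalent to its being supported in $\mathcal O(\mathrm{str}):=\mathcal O_1\cap\mathcal O_2$. Hence the criterion* (EF)*, that extremal is equivalent to factorisable, fails exactly for types* II*,* III *and* VII*.*

*Proof.* Part (ii) is Lemma 2.1 together with Theorem 4.2. Every $\psi_\chi f_A$ lies in $K(\chi)$ and satisfies (b) of Theorem 4.2, by Lemma 2.2. So it is a character.

*Step 1: the square of $\psi_\chi$, for $e_3=0$.* Put $U=\langle\tau^{e_1},(\tau\kappa)^{e_2}\rangle$, a group of order $2^{e_1+e_2}$. The set $\Omega_\chi$ is a transversal of $U$ in $\Omega$. A cycle $c$ lies in $\mathcal O(\chi)$ exactly when $u(c)=1$ for all $u\in U$.

For $A\in\mathcal A_\chi$, define $A^U$ by spreading the entries of $A$ evenly over their $U$-orbits:
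$$
\alpha^U_{u\omega,i}=\frac{\alpha_{\omega,i}}{|U|}\quad(u\in U,\ \omega\in\Omega_\chi),\qquad \mu^U=\frac1{|U|}\sum_{u\in U}u\mu.
$$
Then $A\mapsto A^U$ is a bijection from $\mathcal A_\chi$ onto the set of $U$-fixed points of $\mathcal A$. For a cycle $c$ of length $k$, (5.1) and Lemma 2.2(i) give
$$f_{A^U}(c)=|U|^{-k}\sum_{u\in U}u(c)\cdot f_A(c)=\psi_\chi(c)^2f_A(c).$$
Both sides are factorisable, so
$$
f_{A^U}=\psi_\chi^2f_A.\tag{6.1}
$$

*Step 2: division, for $e_3=0$.* Let $f\in E(\chi)$. Both $f$ and $\psi_\chi$ are factorisable, and $\chi^2=1$. So $\psi_\chi f$ is a character of $G$, say $f_{A'}$.

It is supported in $\mathcal O(\chi)$, where every $u\in U$ equals $1$. Hence $f_{uA'}=f_{A'}$, and $A'$ is $U$-fixed by Lemma 5.1. Write $A'=A^U$. By (6.1),
$$\psi_\chi f=\psi_\chi^2f_A.$$
On $\mathcal O(\chi)$ we may divide by $\psi_\chi$. Outside $\mathcal O(\chi)$, both $f$ and $\psi_\chi$ vanish. Thus $f=\psi_\chi f_A$. The function $f$ determines $A'$, and hence $A$. This proves (i) and (iii) for $e_3=0$.

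*Step 3: the types with $e_3=1$.* Let $\chi_0$ be the type with exponents $(e_1,e_2,0)$, and let $U$ be its group from Step 1. Let $f\in E(\chi)$. The set
$$\{F\in K(\chi_0):\psi_3F=f\}$$
is a closed face of $K(\chi_0)$, since $f$ is extreme. It contains $\psi_3f$, since $f$ is supported in $\mathcal O_3$. By the Krein–Milman theorem it contains some $F\in E(\chi_0)$. By Step 2, $F=\psi_{\chi_0}f_A$, so $f=\psi_\chi f_A$.

Let $F,F'\in E(\chi_0)$. As $\psi_3^2=\frac14\sum_{\xi\in H}\xi$, we have $\psi_3F=\psi_3F'$ if and only if $\sum_\xi\xi F=\sum_\xi\xi F'$. Multiplying by $\psi_{\chi_0}$ and using Lemma 5.1, we see that this holds if and only if $F'\in HF$.

Now $H=U\times\Gamma_\chi$. The group $U$ fixes $F=\psi_{\chi_0}f_A$, and $\xi F=\psi_{\chi_0}f_{\xi A}$ for $\xi\in\Gamma_\chi$. This proves (i). It also shows that $\Gamma_\chi$ fixes $A$ if and only if $H$ fixes $F$, that is, if and only if $F$ is supported in $\mathcal O_3$.

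*Step 4: factorisability, for $e_3=1$.* Keep $f=\psi_3F$. The set $\mathcal O(\mathrm{str})$ consists of the elements all of whose cycles have degree $0$. We prove three implications.

- If $f$ is factorisable, it is supported in $\mathcal O(\mathrm{str})$, because it vanishes on cycles of non-zero degree.
- Suppose $f$ is supported in $\mathcal O(\mathrm{str})$. Let $c$ be a cycle of non-zero degree and $c'$ a disjoint conjugate. Then $cc'\in\mathcal O_3$, so $0=f(cc')=\pm F(c)^2$. Hence $F$ is supported in $\mathcal O(\mathrm{str})\subset\mathcal O_3$.
- If $F$ is supported in $\mathcal O_3$, then $\psi_3F$ is factorisable by Lemma 2.2(ii).

This proves (iii). ∎

**6.2. Products and heredity.** The next two corollaries recover Theorem 22.4, Table 22.5 and §15.5 of [4].

**Corollary 6.2.** *The characters of $G'$ are generated under products by the $f_A$ and the $\psi_i$. The inclusion $E(\chi)E(\chi')\subset E(\chi\chi')$ fails exactly when both types are among* II*,* III*,* VII *and the pair is not* {II, III}*.*

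*Proof.* The first assertion is Theorem 6.1(i). For the second, note that a product of factorisable characters is factorisable, hence a character. So a product of two characters is $F$, $\psi_3F$ or $\psi_3^2F$, where $F$ is a character with $e_3=0$. The first two are characters.

The third is $\frac14\sum_{\xi\in H}\xi F$. It is extreme exactly when $F$ is supported in $\mathcal O_3$. If one of $\chi,\chi'$ has $e_1=1$ and one has $e_2=1$, then $F$ is supported in $\mathcal O_1\cap\mathcal O_2\subset\mathcal O_3$. Otherwise, for the product $\psi_\chi\psi_{\chi'}$, the function $F$ is non-zero at $\eta_1$ or at $\eta_1r_1$, and neither lies in $\mathcal O_3$. ∎

For a subgroup $\Xi\subset\Omega$, let $N\subset G'$ be the common kernel of its elements. For $p\mid m$, the groups $\Xi=\langle\zeta^{(m/p)}\rangle$, $\langle\tau\rangle$ and $\langle\tau,\zeta^{(m/p)}\rangle$ give the preimages of $G(m,p,\infty)$, $G^{\mathfrak A}_\infty$ and $G^{\mathfrak A}(m,p,\infty)$ in the notation of [4].

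**Corollary 6.3.** *Suppose either that $\chi=1$, or that $\Xi=\langle\zeta^{(m/p)}\rangle$ with $p$ odd or $\chi(z_3)=1$. Then the characters of $N$ of type $\chi$ are exactly the restrictions of the elements of $E(\chi)$. For $\chi=1$, they are parametrized by $\mathcal A/\Xi$.*

*Proof.* Given $x\in G'$ and $h\in N$, there is $x_0$ disjoint from $h$ with $xx_0\in N$ and $\chi([x_0,h])=1$. This is clear if $\chi=1$. Otherwise take $x_0=\eta_j^a$ with $j$ large, and with $a$ even if $p$ is odd, and apply (2.1). So central functions of type $\chi$ on $N$ are $G'$-invariant. In particular, the normalized positive-definite ones extend by zero to elements of $K(\chi)$.

The face argument of Step 3 now shows that every character of $N$ of type $\chi$ is a restriction. Conversely, let $F\in E(\chi)$, and let $f$ be $F|_N$ extended by zero. For $h\in N\cap\mathcal O(\chi)$ we have $f(h*h^{-1})=|f(h)|^2$. So (4.2) and (4.3) show that $F|_N$ is extreme. Finally $f=|\Xi|^{-1}\sum_{\xi\in\Xi}\xi F$, and Lemma 5.1 gives the last assertion. ∎

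## 7. Summary and preceding works

**7.1. Summary.** The functions $\psi_1,\psi_2,\psi_3$ are the $f_0^{\rm IV},f_0^{\rm I},f_0^{\rm VII}$ of [4]. There $\mathcal A_\chi$ is written $\mathcal A(\mathcal K)$ if $e_1=0$ and $\mathcal C(\mathcal K)$ if $e_1=1$, with $\mathcal K=\widehat T$ if $e_2=0$ and $\mathcal K=\widehat T^0$ if $e_2=1$. In this notation Theorem 6.1 gives the following table, which is Table 22.2 of [4].

| Type | Values on $z_1,z_2,z_3$ | $\psi_\chi$ | Parameter space | $\mathcal O(\chi)$ | (EF) |
|---|---|---|---|---|---|
| $m$ odd, spin | $z_1\mapsto-1$ | $\psi_1$ | $\mathcal C(\widehat T)$ | $\mathcal O_1$ | yes |
| I | $(-1,-1,-1)$ | $\psi_2$ | $\mathcal A(\widehat T^0)$ | $\mathcal O_2$ | yes |
| II | $(-1,-1,1)$ | $\psi_2\psi_3$ | $\mathcal A(\widehat T^0)/\langle\tau\rangle$ | $\mathcal O_2\cap\mathcal O_3$ | no |
| III | $(-1,1,-1)$ | $\psi_1\psi_3$ | $\mathcal C(\widehat T)/\langle\kappa\rangle$ | $\mathcal O_1\cap\mathcal O_3$ | no |
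| IV | $(-1,1,1)$ | $\psi_1$ | $\mathcal C(\widehat T)$ | $\mathcal O_1$ | yes |
| V | $(1,-1,-1)$ | $\psi_1\psi_2$ | $\mathcal C(\widehat T^0)$ | $\mathcal O(\mathrm{str})$ | yes |
| VI | $(1,-1,1)$ | $\psi_1\psi_2\psi_3$ | $\mathcal C(\widehat T^0)$ | $\mathcal O(\mathrm{str})$ | yes |
| VII | $(1,1,-1)$ | $\psi_3$ | $\mathcal A(\widehat T)/\langle\tau,\kappa\rangle$ | $\mathcal O_3$ | no |
| VIII | $(1,1,1)$ | $1$ | $\mathcal A(\widehat T)$ | $G'$ | yes |

**Table 7.1.** The characters $\psi_\chi f_A$ of $G'$.

**7.2. Work of Hirai and Hora.** Several ingredients above come from [3] and [4]: the sets $\mathcal O(\chi)$, the criterion $(\mathrm{EF}^\chi)$, the basic characters, and multiplication by $\psi_3$ to pass between types. For $m=1$, the identity (6.1) is in [4, Lemma 13.7]. There, however, the completeness of the list is taken from Nazarov. Our change is to obtain completeness from (6.1) by division, which makes the finite spin characters unnecessary. Accordingly we do not reproduce their tables of finite character values, or their convergence criterion in terms of shifted diagrams.

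The parity condition in Theorem 3.1(iii) does not appear in [4, Theorems 8.10 and 11.6], and our count differs from theirs for some $H$-fixed $\Pi$. For example, $m=2$, $n=6$ and $\Lambda=((2,1),(2,1))$ give four IRs of type VII. This does not affect the results for $n=\infty$.

**7.3. Works of Dudko–Nessonov, Nazarov and Ivanov.** Dudko and Nessonov [1] classified the projective characters of $G(m,1,\infty)$ before [4]. The description by a basic spin character and an ordinary character is theirs; for its precise form we rely on the account in [4, §22.6]. The case $m=1$ is due to Nazarov [10], and Ivanov [6] reproved it with factorial Schur $P$-functions.

**7.4. Works of Thoma and of Vershik–Kerov.** Sections 4 and 5 adapt known methods. The multiplicativity criterion goes back to Thoma [15]. The approximation by finite characters and the estimate in Lemma 5.2 are due to Vershik and Kerov [16], and the derivation of that estimate from contents is standard. For the list in Theorem 5.3, see also Hirai and Hirai [2].

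**7.5. Works of Stembridge and of Morris–Jones.** The construction of finite spin IRs from a few building blocks, and the use of $\pi_3$ with the operators $J_\xi$, follow Stembridge [14] and Morris and Jones [8]. Step 1 of §3.3 is a variant of the Sergeev–Yamaguchi isomorphism [17].
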